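# Two-sided variational cluster bounds for strongly correlated lattice bosons in the superfluid phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the cluster description of lattice bosons with a source-and-drain term into a rigorous variational scheme. For the Bose-Hubbard model, the grand potential per site of any periodic cluster is a lower bound to that of the infinite lattice. The same cluster, with its hopping multiplied by $(\ell/\pi)\sin(\pi/\ell)$, gives an upper bound, where $\ell$ is the linear cluster size. The upper bound can be minimized further over the hopping and the source. The two bounds differ by at most $\pi^2/6\ell^2$ times the modulus of the kinetic energy per site of the cluster. This holds in every dimension, at every temperature, in the Mott and superfluid phases, and at the transition between them. We also derive error bounds for the order parameter and the particle density. The proof rests on a positive loop expansion for two replicas of the cluster. The hard-core chain saturates the upper bound, so that the exponent and the constant are optimal.

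## I. INTRODUCTION

Cluster approaches infer the properties of an infinite lattice from a finite reference system that can be solved exactly. In the variational cluster approach (VCA), the single-particle parameters of the reference system are fixed by making an approximate grand potential stationary [1]. For strongly correlated lattice bosons [2] the main difficulty is the superfluid phase. Knap, Arrigoni, and von der Linden [3] extended VCA to this phase by adding a source-and-drain term to the cluster, and obtained the grand potential and the condensate density from a pseudoparticle construction. Their expressions were later derived from a self-energy functional [4,5]. Bosonic dynamical mean-field theory [6] is a closely related scheme.

These methods compare very well with quantum Monte Carlo data, but their errors are not controlled. Reference [3] points out that no rigorous variational principle is known for the pseudoparticle approach, and its evidence for convergence with cluster size is numerical. The functionals of Refs. [4,5] supply a stationarity principle, which determines neither the sign nor the size of the error. For the dynamical cluster approximation (DCA) and related embeddings, an error of order $1/\ell^2$ is expected from scaling arguments and numerical studies [7,8].

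Rigorous statements are weaker. Products of cluster states give upper bounds. Anderson's construction [9] and its semidefinite refinements give lower bounds. For bounded local interactions their general guarantee is the surface-to-volume ratio $O(1/\ell)$ [10,11]. Faster convergence has been observed in spin chains [12] and proved under additional assumptions on the Hamiltonian [13]. For the Bose-Hubbard (BH) model, recent work gives lower bounds in the presence of a source [14] and shows that mean-field theory is exact at infinite coordination number [15]. We know of no published cluster bound for the BH model that beats the surface-to-volume ratio throughout the phase diagram.

The aim of this paper is to provide such bounds. Let $\Omega(t,f)$ be the grand potential per site of the BH model on $\mathbb Z^d$, with nearest-neighbor hopping $t\ge0$ and source-and-drain strength $f\ge0$. The physical system usually has $f=0$. Let $\Omega_\ell(t,f)$ be the same quantity for a periodic cluster of $\ell^d$ sites. Our main result is

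$$
\Omega_\ell(t,f)\;\le\;\Omega(t,f)\;\le\;\Omega_\ell\big(s_\ell t',\,f+\lambda\psi\big)+\lambda\psi^2 ,
\qquad s_\ell=\frac{\ell}{\pi}\sin\frac{\pi}{\ell}. \tag{1}
$$

Here $0\le t'\le t$ and $\psi\ge0$ are variational parameters, and $\lambda=2d(t-t')$. Equation (1) holds for all $\ell\ge1$ and $d\ge1$, all repulsions $0<U\le\infty$, all chemical potentials, and all temperatures $T\ge0$. The choice $t'=t$ already gives

$$
0\le\Omega-\Omega_\ell\le(1-s_\ell)K_\ell\le\frac{\pi^2K_\ell}{6\ell^2}, \tag{2}
$$

where $-K_\ell$ is the kinetic energy per site of the cluster and $K_\ell$ is bounded uniformly in $\ell$. For $f>0$, the order parameter $m=\langle a\rangle$ of the infinite lattice and its cluster value $m_\ell$ obey

$$
|m-m_\ell|\le\frac{\pi}{\ell}\sqrt{\frac{K_\ell\,m_\ell}{6f}} . \tag{3}
$$

Both error bars are computed from the cluster alone.

The idea is to regard a cluster of twice the length as two replicas of the original one, joined crosswise along a seam. Several ingredients have a history.

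- Inequalities between a graph and its covers are known for classical log-supermodular models [16] and for bipartite matchings [17]. Csikvári [17] iterates double covers in order to reach an infinite graph, and Vontobel [18] analyzes them in sum and difference variables.
- Rotating two replicas goes back to the proofs of classical correlation inequalities [19].
- Our expansion is akin to the loop representations of quantum spin systems [20] and of the doubled classical XY model [21]. Related positive representations of the spin-1/2 XY model appear in Ref. [22].
- Spreading a twist over all bonds is Bloch's argument [23], and $s_\ell t$ is the coarse-grained hopping of DCA [7].

The new step is a two-sided comparison for interacting quantum bosons. The doubled cluster is bounded on one side by two periodic replicas, and on the other by two replicas with boundary twists $\pm\pi/2$.

The paper is organized as follows. In Sec. II we derive this comparison. In Sec. III we iterate it to obtain Eqs. (1) and (2), and then treat the condensate and particle densities. Section IV shows that the bounds are optimal and illustrates their size. We conclude in Sec. V. The loop expansion, the thermodynamic limit, and a check at $U=0$ are given in the appendices.

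## II. TWO-REPLICA APPROACH

We allow for rectangular clusters and hopping of finite range. The cluster $\Lambda$ has periods $\ell_1,\dots,\ell_d$ and $L=\prod_\nu\ell_\nu$ sites. Its Hamiltonian is

$$
\hat H_\Lambda=-\sum_{x\in\Lambda}\sum_{r\in\mathbb Z^d}t_r\,a^\dagger_{x+r}a_x
+\sum_{x\in\Lambda}\Big[\frac U2\hat n_x(\hat n_x-1)-\mu\hat n_x-f(a_x+a_x^\dagger)\Big], \tag{4}
$$

with $t_r=t_{-r}\ge0$ and $t_0=0$. The site $x+r$ is taken modulo the periods, so on very small clusters several displacements $r$ may connect the same sites. We write $Z_\Lambda=\mathrm{Tr}\,e^{-\beta\hat H_\Lambda}$ and $\Omega_\Lambda=-(\beta L)^{-1}\ln Z_\Lambda$. The limit $\Omega$ of $\Omega_\Lambda$ as all periods diverge exists (App. B).

We work at $0<U<\infty$ and $\beta<\infty$. Inequalities between grand potentials of finite clusters then extend to $T=0$ and to hard-core bosons by taking $\beta\to\infty$ or $U\to\infty$ before the thermodynamic limit. We use the Gibbs variational principle in the form

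$$
\Omega[\hat H_1]\le\Omega[\hat H_2]+\frac1L\langle\hat H_1-\hat H_2\rangle_{\hat H_2}, \tag{5}
$$

and its consequence that the grand potential is concave in the Hamiltonian.

Consider two replicas with operators $a_x$ and $a'_x$. We introduce a two-component boson $\mathbf b_x=(b_{x1},b_{x2})^T$ by the canonical transformation

$$
a_x=\frac{b_{x1}+ib_{x2}}{\sqrt2},\qquad a'_x=\frac{b_{x1}-ib_{x2}}{\sqrt2}. \tag{6}
$$

The component index will be called color, and a dot denotes the bilinear product in color space. The total occupation is $\hat N_x=\hat n_x+\hat n'_x=\mathbf b_x^\dagger\cdot\mathbf b_x$. Since $a_xa'_x=\frac12\mathbf b_x\cdot\mathbf b_x$, the interaction of the two replicas becomes

$$
\frac U2\big[\hat n_x(\hat n_x-1)+\hat n'_x(\hat n'_x-1)\big]
=\frac U2\hat N_x(\hat N_x-1)-\frac U4(\mathbf b_x^\dagger\cdot\mathbf b_x^\dagger)(\mathbf b_x\cdot\mathbf b_x). \tag{7}
$$

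The first term on the right does not depend on color. The second is $O(2)$ invariant and has a negative sign precisely because the interaction is repulsive.

For the single-particle terms, Eq. (6) gives

$$
e^{iA}a_y^\dagger a_x+e^{-iA}a_y'^\dagger a'_x=\mathbf b_y^\dagger\cdot R(A)\mathbf b_x,\qquad
R(A)=\begin{pmatrix}\cos A&-\sin A\\ \sin A&\cos A\end{pmatrix}, \tag{8a}
$$

$$
a_y^\dagger a'_x+a_y'^\dagger a_x=\mathbf b_y^\dagger\cdot\sigma\,\mathbf b_x,\qquad\sigma=\mathrm{diag}(1,-1), \tag{8b}
$$

$$
f_1a_x^\dagger+f_2a_x'^\dagger=\mathbf v\cdot\mathbf b_x^\dagger,\qquad
\mathbf v=\tfrac1{\sqrt2}\big(f_1+f_2,\,-i(f_1-f_2)\big)^T. \tag{8c}
$$

Thus opposite phases in the two replicas act as a rotation of the color, and hopping between the replicas acts as a reflection. Every two-replica system needed below has the form

$$
\begin{aligned}
\hat{\mathcal H}={}&\sum_x\Big[\frac U2\hat N_x(\hat N_x-1)-\mu\hat N_x-\frac U4(\mathbf b_x^\dagger\cdot\mathbf b_x^\dagger)(\mathbf b_x\cdot\mathbf b_x)-\mathbf v\cdot\mathbf b_x^\dagger-\mathbf v^*\!\cdot\mathbf b_x\Big]\\
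&-\sum_{x,r}t_r\,\mathbf b^\dagger_{x+r}\cdot M_{x,r}\mathbf b_x ,
\end{aligned}\tag{9}
$$

with $\mathbf v\in\mathbb C^2$ and real orthogonal matrices satisfying $M_{x+r,-r}=M_{x,r}^T$.

Let $\mathcal Z[M,\mathbf v]$ be the partition function of Eq. (9), with the total particle number cut off at $N_{\max}$. In App. A we prove the absolutely convergent expansion

$$
\mathcal Z[M,\mathbf v]=\sum_D W(D)\prod_{\text{loops }\gamma\in D}\mathrm{tr}\,M_\gamma\prod_{\text{paths }\gamma\in D}\mathbf v_\gamma\cdot M_\gamma\mathbf v'_\gamma ,\qquad W(D)\ge0. \tag{10}
$$

A diagram $D$ is a collection of closed walks (loops) and open walks (paths) on $\Lambda$. The matrix $M_\gamma$ is the ordered product of the $M_{x,r}$ along $\gamma$. Each of the two ends of a path carries either $\mathbf v$ or $\mathbf v^*$. Neither the diagrams nor the weights $W(D)$ depend on $M$ or $\mathbf v$. The cutoff is removed at the end of App. A, so inequalities obtained from Eq. (10) hold for the full partition functions.

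We now fix a direction $\nu$, set $\mathbf v=(\sqrt2f,0)^T$, and compare three choices of $M$.

(a) For $M_{x,r}=1$ the replicas are independent, and the partition function is $Z_\Lambda^2$.

(b) Choose representatives $0\le x_\nu<\ell_\nu$ and set $M_{x,r}=\sigma^{k}$ with $k=\lfloor(x_\nu+r_\nu)/\ell_\nu\rfloor$. By Eq. (8b), a particle changes replica whenever it crosses the boundary in direction $\nu$. Identifying $a'_x$ with $a_{x+\ell_\nu e_\nu}$, we obtain the Hamiltonian of the cluster $\Lambda'$ in which the period $\ell_\nu$ is doubled. The partition function is $Z_{\Lambda'}$.

(c) For $M_{x,r}=R(\pi r_\nu/2\ell_\nu)$, Eq. (8a) gives independent replicas with hopping amplitudes $t_re^{\pm i\pi r_\nu/2\ell_\nu}$. Their partition functions are equal by complex conjugation. We denote the common value by $Z^{\rm tw}_\Lambda$, and the corresponding grand potential per site by $\Omega^{\rm tw}_\Lambda$.

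Along direction $\nu$, the steps of a loop add up to $w\ell_\nu$, where the integer $w$ is its winding number. The steps of a path add up to some displacement $\Delta$. The factors in Eq. (10) are therefore as follows.

| Choice | Partition function | Loop factor | Path factor |
|---|---|---|---|
| (a) | $Z_\Lambda^2$ | $2$ | $2f^2$ |
| (b) | $Z_{\Lambda'}$ | $1+(-1)^w$ | $2f^2$ |
| (c) | $(Z^{\rm tw}_\Lambda)^2$ | $2\cos(\pi w/2)$ | $2f^2\cos(\pi\Delta/2\ell_\nu)$ |

For every integer $w$,

$$
|2\cos(\pi w/2)|=1+(-1)^w\le2 .
$$

Hence each diagram in (c) is bounded in modulus by the same diagram in (b), which in turn is bounded by the same diagram in (a). Summing over diagrams gives

$$
(Z_\Lambda^{\rm tw})^2\le Z_{\Lambda'}\le Z_\Lambda^2 . \tag{11}
$$

The average of the two twisted Hamiltonians is Eq. (4) with hopping $t_r\cos(\pi r_\nu/2\ell_\nu)$. By concavity, its grand potential is at least $\Omega^{\rm tw}_\Lambda$. Since $\Lambda'$ has $2L$ sites, we arrive at

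$$
\Omega_\Lambda(t,f)\le\Omega_{\Lambda'}(t,f)\le\Omega_\Lambda^{\rm tw}(t,f)\le\Omega_\Lambda\Big(t_r\cos\frac{\pi r_\nu}{2\ell_\nu},\,f\Big). \tag{12}
$$

The last member is again an untwisted model of the form (4), which allows the argument to be repeated.

## III. SUPERFLUID PHASE

Equation (12) assumes neither a gap nor a decay of correlations, and it holds for any source strength. It can therefore be used in the superfluid phase. From now on we assume $t_r=0$ unless $|r_\nu|\le\ell_\nu$ for all $\nu$. For nearest-neighbor hopping this is no restriction.

Let $2^k\Lambda$ be the cluster with periods $2^k\ell_\nu$. We reduce it to $\Lambda$ by halving one period at a time and apply Eq. (12) at each step. In the upper bound, the step from $2^j\ell_\nu$ to $2^{j-1}\ell_\nu$ multiplies $t_r$ by $\cos(\pi r_\nu/2^j\ell_\nu)$. This factor is nonnegative for $j\ge1$, so Eq. (12) remains applicable at the following steps. We obtain

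$$
\Omega_\Lambda(t,f)\le\Omega_{2^k\Lambda}(t,f)\le\Omega_\Lambda\Big(t_r\prod_{\nu=1}^d\prod_{j=1}^k\cos\frac{\pi r_\nu}{2^j\ell_\nu},\,f\Big). \tag{13}
$$

As $k\to\infty$ the middle term tends to $\Omega$. By Viète's product $\prod_{j\ge1}\cos(u/2^j)=\sin u/u$, the hopping on the right tends to

$$
\bar t_r=t_r\prod_{\nu=1}^d\frac{\sin(\pi r_\nu/\ell_\nu)}{\pi r_\nu/\ell_\nu}, \tag{14}
$$

where factors with $r_\nu=0$ equal one. The function $\Omega_\Lambda$ is finite and concave in the hopping amplitudes, and hence continuous. It follows that

$$
\Omega_\Lambda(t,f)\le\Omega(t,f)\le\Omega_\Lambda(\bar t,f). \tag{15}
$$

Equation (5) bounds the distance between the two sides,

$$
\Omega_\Lambda(\bar t,f)-\Omega_\Lambda(t,f)\le\epsilon_\Lambda\equiv\sum_r(t_r-\bar t_r)\langle a_r^\dagger a_0\rangle_\Lambda , \tag{16}
$$

where the average is taken in the cluster with the physical parameters $t$ and $f$. For nearest-neighbor hopping on a cube we have $\bar t=s_\ell t$ and $\epsilon_\Lambda=(1-s_\ell)K_\ell$, with $K_\ell=\sum_rt_r\langle a_r^\dagger a_0\rangle_\Lambda$. Since $1-\sin u/u\le u^2/6$, this proves Eq. (2). Moreover $K_\ell\le2dt\langle\hat n_0\rangle_\Lambda$, which is bounded uniformly in $\ell$ by App. B.

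We next introduce the source-and-drain term as a variational parameter. For choice (a), all off-diagonal matrix elements of $\hat{\mathcal H}$ in the occupation basis of the $b$ operators are nonpositive. All matrix elements of $e^{-\beta\hat{\mathcal H}}$ are then nonnegative, and so is $\langle b_{y2}^\dagger b_{x2}\rangle$. Inserting $b_{x2}=(a_x-a'_x)/i\sqrt2$ and using the independence of the replicas, we find

$$
\langle a_y^\dagger a_x\rangle_\Lambda-m_\Lambda^2=\langle b_{y2}^\dagger b_{x2}\rangle\ge0,\qquad m_\Lambda\equiv\langle a_0\rangle_\Lambda\in\mathbb R . \tag{17}
$$

Now choose $\psi\ge0$ and amplitudes $0\le t'_r=t'_{-r}\le t_r$, and put $\lambda=\sum_r(t_r-t'_r)$. On any cluster, apply Eq. (5) with the reference parameters $(t',f+\lambda\psi)$, and denote averages in that reference system by a prime. Equation (17) gives

$$
\begin{aligned}
\Omega_\Lambda(t,f)-\Omega_\Lambda(t',f+\lambda\psi)&\le-\sum_r(t_r-t'_r)\langle a_r^\dagger a_0\rangle'+2\lambda\psi\,m'\\
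&\le\lambda(2\psi m'-m'^2)\le\lambda\psi^2 .
\end{aligned}\tag{18}
$$

We pass to the thermodynamic limit in Eq. (18) and then apply Eq. (15) to the reference parameters. The result is the minimum principle

$$
\Omega(t,f)\le\inf_{t',\psi}\big[\Omega_\Lambda(\bar t',f+\lambda\psi)+\lambda\psi^2\big], \tag{19}
$$

with $\bar t'$ obtained from $t'$ by Eq. (14). This completes the proof of Eq. (1).

For $t'=0$ the bracket in Eq. (19) is the single-site mean-field (Gutzwiller) functional, and for $t'=t$ it is the right side of Eq. (15). The optimized bound is at least as good as both. For $\lambda>0$, stationarity in $\psi$ requires that $\psi$ equal the order parameter of the reference cluster.

The third member of Eq. (12) also relates the finite-size error to the superfluid stiffness. Start from a cube, and suppose that $\Omega^{\rm tw}-\Omega\le\frac12\Upsilon(\pi/2\ell_\nu)^2$ for each cluster in the doubling sequence, where $\ell_\nu$ is the period being doubled. Summing the geometric series gives $\Omega-\Omega_\ell\le\pi^2d\,\Upsilon/6\ell^2$. The error is thus $o(\ell^{-2})$ whenever this finite-size stiffness tends to zero.

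### A. Condensate density

Give the two replicas different sources $f_1$ and $f_2$, with $M_{x,r}=1$. By Eq. (8c), every path factor in Eq. (10) has modulus at most $|\mathbf v|^2=f_1^2+f_2^2$. This is exactly the path factor for two equal sources $\bar f$ with $2\bar f^2=f_1^2+f_2^2$. Therefore

$$
Z_\Lambda(f_1)\,Z_\Lambda(f_2)\le Z_\Lambda(\bar f)^2 . \tag{20}
$$

Together with continuity, this shows that $\Omega_\Lambda$ is convex as a function of $f^2$. It is an analogue of the Griffiths-Hurst-Sherman inequality [24].

As a function of $f$ itself, $\Omega_\Lambda$ is concave. It is also even, by the transformation $a_x\to-a_x$. All three properties pass to $\Omega$. Concavity in $f$ and convexity in $f^2$ order the one-sided derivatives in opposite ways, so both functions are differentiable at $f>0$. The order parameter $m(f)=-\frac12\partial\Omega/\partial f$ is therefore well defined, and $m_\Lambda=-\frac12\partial\Omega_\Lambda/\partial f$.

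For any real $\delta$ we now use, in this order, the concavity of $\Omega$ in $f$, the lower bound in Eq. (15), and the convexity of $\Omega_\Lambda$ in $f^2$:

$$
\Omega(f)-2m\delta\ge\Omega(f+\delta)\ge\Omega_\Lambda(f+\delta)\ge\Omega_\Lambda(f)-\frac{m_\Lambda}{f}\big(2f\delta+\delta^2\big). \tag{21}
$$

Since $\Omega(f)\le\Omega_\Lambda(f)+\epsilon_\Lambda$, the quadratic polynomial

$$
\frac{m_\Lambda}{f}\delta^2-2(m-m_\Lambda)\delta+\epsilon_\Lambda
$$

is nonnegative for all $\delta$. Its discriminant cannot be positive, and hence

$$
(m-m_\Lambda)^2\le\frac{\epsilon_\Lambda m_\Lambda}{f}. \tag{22}
$$

For nearest-neighbor hopping this gives Eq. (3).

We define the condensate density as the quasiaverage $n_c=\lim_{f\downarrow0}m(f)^2$. Because $m(f)$ is nonnegative and nondecreasing, every cluster and every $f>0$ provide the bound

$$
\sqrt{n_c}\le m_\Lambda+\sqrt{\epsilon_\Lambda m_\Lambda/f}. \tag{23}
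$$

Equation (22) also specifies how the source may be removed as the cluster grows. For any sequence with $f_\ell\to0$ and $\ell^2f_\ell\to\infty$, both $m_\ell(f_\ell)$ and the right side of Eq. (23) converge to $\sqrt{n_c}$.

### B. Particle density and energy

Let $\Omega^+_\Lambda$ be the right side of Eq. (19), and let $n_-\le n_+$ be the one-sided derivatives of $-\Omega$ with respect to $\mu$. Concavity in $\mu$ gives, for every $\delta>0$,

$$
\frac{\Omega_\Lambda(\mu-\delta)-\Omega^+_\Lambda(\mu)}{\delta}\le n_-\le n_+\le\frac{\Omega^+_\Lambda(\mu)-\Omega_\Lambda(\mu+\delta)}{\delta}. \tag{24}
$$

If the compressibility is at most $\kappa$ near $\mu$, this interval has width at most $\kappa\delta+O(\ell^{-2}/\delta)$. The choice $\delta\sim1/\ell$ then determines the density to within $O(1/\ell)$.

At $T=0$ and $f=0$, the energy per site at density $n$ is $e(n)=\sup_\mu[\Omega(\mu)+\mu n]$. Let $E_N(t)$ be the ground-state energy of the cluster with $N$ particles, without the $\mu$ term. Let $E^{\rm c}_N(t)$ be its lower convex envelope in $N$. The Legendre transform of Eq. (15) yields

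$$
\frac{E^{\rm c}_N(t)}{L}\le e(N/L)\le\frac{E_N(\bar t)}{L}. \tag{25}
$$

In particular, one diagonalization at fixed particle number gives an upper bound for the infinite lattice.

## IV. APPLICATION TO THE BOSE-HUBBARD MODEL

In this section we consider nearest-neighbor hopping at $T=0$ and $f=0$.

We begin with the hard-core chain, which is solved by the Jordan-Wigner transformation [23]. The ground state of $N$ particles on a ring of $\ell\ge2$ sites fills $N$ consecutive momenta placed symmetrically about zero. Thus

$$
E_N(t)=-2t\,\frac{\sin(\pi N/\ell)}{\sin(\pi/\ell)},\qquad e(n)=-\frac{2t}{\pi}\sin\pi n . \tag{26}
$$

It follows that $E_N(s_\ell t)/\ell=e(N/\ell)$. The upper bound in Eq. (25) is an equality for every such $\ell$ and every $0\le N\le\ell$. Likewise, for $\mu=0$ and even $\ell$,

$$
\Omega_\ell=-K_\ell=-\frac{2t}{\ell\sin(\pi/\ell)},\qquad\Omega=-\frac{2t}{\pi},\qquad\Omega-\Omega_\ell=(1-s_\ell)K_\ell . \tag{27}
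$$

Hence $s_\ell$ cannot be increased in Eq. (1), and neither the exponent 2 nor the constant $\pi^2/6$ can be improved in Eq. (2). Decoupled chains show that Eq. (15) is sharp in every dimension. For isotropic hopping in $d\ge2$ the true error of $\Omega_\ell$ may be smaller than the guarantee.

For hard-core bosons at $\mu=0$ the Hamiltonian is proportional to $t$. In any dimension, Eq. (15) then reduces to

$$
\Omega_\ell\le\Omega\le s_\ell\,\Omega_\ell . \tag{28}
$$

The relative width $1-s_\ell$ is about $10\%$ for $\ell=4$ and $2.6\%$ for $\ell=8$.

For finite $U$ the same percentages apply relative to the kinetic energy. On a $32\times32$ lattice, the size used for the Monte Carlo comparison in Ref. [3], $\Omega_\ell$ lies below the thermodynamic limit by less than $0.17\%$ of $K_\ell$. This is true everywhere in the phase diagram, including the tips of the Mott lobes.

Finally, the gain over open clusters can be seen in the Mott phase with filling $n$. To second order in $t$, each bond lowers the energy by $2n(n+1)t^2/U$. An open cluster recovers the fraction $1-1/\ell$ of this energy. For $\ell\ge3$, the upper bound in Eq. (15) recovers the fraction $s_\ell^2=1-\pi^2/3\ell^2+O(\ell^{-4})$, and the lower bound is exact to this order.

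## V. CONCLUSIONS

We have shown that a periodic cluster with a source-and-drain term brackets the grand potential of the infinite BH model. The hopping and the source obey a true minimum principle. The width of the bracket is of order $1/\ell^2$ with an explicit, optimal constant, whether or not the system is gapped. A guaranteed accuracy $\varepsilon$ therefore requires $O(\varepsilon^{-d/2})$ sites, instead of the $O(\varepsilon^{-d})$ sites suggested by a surface estimate. The same construction controls the order parameter and gives a convergent prescription for the condensate density.

The bounds concern static quantities. They do not address the spurious Goldstone gap of the VCA spectral function, and on very small clusters the VCA estimate may well be closer to the exact value than either bound. Equation (1) provides a rigorous test for such estimates.

The proof requires nonnegative hopping and a purely on-site repulsion, and the second restriction cannot simply be dropped. For the Heisenberg chain with unit exchange, a hard-core Bose gas with intersite repulsion, the analogue of the upper bound at $\ell=2$ would be $-\frac14-\frac1\pi$. This lies below the exact energy $\frac14-\ln2$.

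## APPENDIX A: LOOP EXPANSION

Here we derive Eq. (10). Let $P$ project onto $\sum_x\hat N_x\le N_{\max}$, and let

$$
\hat{\mathcal H}_0=\sum_x\Big[\frac U2\hat N_x(\hat N_x-1)-\mu\hat N_x\Big].
$$

Choose a constant $c$ such that $c-\hat{\mathcal H}_0\ge0$ on the range of $P$. On this finite-dimensional space,

$$
\mathcal Z=e^{-\beta c}\sum_{k\ge0}\frac{\beta^k}{k!}\,\mathrm{Tr}\big[P(c-\hat{\mathcal H})P\big]^k . \tag{A1}
$$

By Eq. (9), $c-\hat{\mathcal H}$ is a sum, with nonnegative coefficients, of $c-\hat{\mathcal H}_0$ and the operators

$$
\mathbf b^\dagger_{x+r}\cdot M_{x,r}\mathbf b_x,\qquad
(\mathbf b_x^\dagger\cdot\mathbf b_x^\dagger)(\mathbf b_x\cdot\mathbf b_x),\qquad
\mathbf v\cdot\mathbf b_x^\dagger,\qquad\mathbf v^*\!\cdot\mathbf b_x . \tag{A2}
$$

We expand each power in Eq. (A1) into ordered products of these terms, and split the trace into sectors of fixed occupation numbers $\{N_x\}$.

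Each operator in Eq. (A2) changes the $N_x$ by definite amounts, regardless of color. Once the product and the initial sector are given, all intermediate occupation numbers are fixed. The factors $P$ and $c-\hat{\mathcal H}_0$ then act as nonnegative numbers that are independent of $M$ and $\mathbf v$.

It remains to evaluate the trace of a product $X$ of operators (A2) in one sector. This trace equals

$$
\frac1{\prod_xN_x!}\sum_{\mathbf i}\langle0|B_{\mathbf i}\,X\,B_{\mathbf i}^\dagger|0\rangle,\qquad
B_{\mathbf i}=\prod_x\prod_{j=1}^{N_x}b_{x,i(x,j)}, \tag{A3}
$$

where every index $i(x,j)$ runs over the two colors. By Wick's theorem, the vacuum expectation value is a sum over pairings of each annihilation operator with a creation operator to its right on the same site. Every pair contributes a Kronecker delta in color, with a positive sign. The set of pairings does not depend on the colors.

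Besides its Wick partner, each creation or annihilation operator has exactly one further link in color space:

1. The two operators of a hopping term are linked by $M_{x,r}$.
2. In the quartic term, the two creation operators are linked by a Kronecker delta, and so are the two annihilation operators.
3. Corresponding operators in $B_{\mathbf i}$ and $B^\dagger_{\mathbf i}$ are linked by a Kronecker delta.
4. The operator of a source or drain term is attached to $\mathbf v$ or $\mathbf v^*$.

The operators therefore form closed chains, and open chains that end at sources or drains. Only links of the first kind change the site. Such a link contributes $M_{x,r}$ when traversed from $x$ to $x+r$. In the opposite direction it contributes $M_{x,r}^T=M_{x+r,-r}$, the matrix of the reversed step. Each chain thus defines a walk $\gamma$. The sum over colors gives $\mathrm{tr}\,M_\gamma$ for a closed chain and $\mathbf v_\gamma\cdot M_\gamma\mathbf v'_\gamma$ for an open one.

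We call the combination of order $k$, product, initial sector, and pairing a diagram $D$. All remaining factors are nonnegative and independent of $M$ and $\mathbf v$, and they define $W(D)$. This establishes Eq. (10) order by order in $k$.

To see that the sum converges absolutely, note that $|\mathrm{tr}\,M_\gamma|\le2$ and $|\mathbf v_\gamma\cdot M_\gamma\mathbf v'_\gamma|\le|\mathbf v|^2$. Every term is therefore dominated by the corresponding term for $M=1$ and the source vector $(|\mathbf v|,0)^T$. Those terms are nonnegative, and their sum is the finite trace (A1).

Finally we remove the cutoff. The projector $P$ is the same in the $a$ and $b$ bases. In the $a$ basis, the single-particle terms are infinitesimally form bounded by the repulsion, and states with finitely many particles are a form core. By the min-max principle, each eigenvalue of $P\hat{\mathcal H}P$ on the range of $P$ decreases to the corresponding eigenvalue of $\hat{\mathcal H}$ as $N_{\max}\to\infty$. Monotone convergence gives $\mathcal Z\to\mathrm{Tr}\,e^{-\beta\hat{\mathcal H}}$.

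## APPENDIX B: THERMODYNAMIC LIMIT

For completeness we recall the standard argument. Let $\tau=\sum_rt_r$. The hopping term is bounded below by $-\tau\sum_x\hat n_x$, and $f(a_x+a_x^\dagger)\le\hat n_x+f^2$. Hence

$$
\hat H_\Lambda-\frac U4\sum_x\hat n_x^2\ge\sum_x\Big[\frac U4\hat n_x^2-\Big(\frac U2+\mu+\tau+1\Big)\hat n_x-f^2\Big]. \tag{B1}
$$

The right side has a finite grand potential per site, $-C_0$, independent of $\Lambda$. The vacuum as a trial state gives $\Omega_\Lambda\le0$. Applying Eq. (5) to the left side of Eq. (B1), with reference Hamiltonian $\hat H_\Lambda$, yields

$$
\frac1L\sum_x\langle\hat n_x^2\rangle_\Lambda\le\frac{4C_0}{U}. \tag{B2}
$$

This also bounds $K_\ell$ and $m_\ell$ uniformly in $\ell$, for $f$ in any bounded interval.

Now take two clusters $\Lambda_1$ and $\Lambda_2$, and let the periods of $\Lambda_3$ be the products of their periods. Compare the Hamiltonian of $\Lambda_3$ with that of disjoint copies of $\Lambda_1$. They differ only in hopping terms within a set $S$ of sites near the faces of the copies. This set contains a fraction $O(1/\ell_{\min})$ of all sites, where $\ell_{\min}$ is the shortest period of $\Lambda_1$.

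The difference of the Hamiltonians lies between $\pm2\tau\sum_{x\in S}\hat n_x$. Equation (5) in both directions, the Cauchy-Schwarz inequality, and Eq. (B2) give $|\Omega_{\Lambda_3}-\Omega_{\Lambda_1}|=O(\ell_{\min}^{-1/2})$. The same argument applies to $\Lambda_2$. Thus $\Omega_\Lambda$ converges as all periods diverge. The proof is unchanged at $T=0$, and for hard-core bosons $\hat n_x\le1$ replaces Eq. (B2).

## APPENDIX C: ZERO-INTERACTION LIMIT

The noninteracting model provides an independent check of Eq. (15) and explains the appearance of the DCA hopping. Let $U=0$, $f=0$, $T>0$, and $\mu<-\tau$. With the dispersion $\varepsilon_k=-\sum_rt_re^{ik\cdot r}$, each mode contributes

$$
\omega(\varepsilon_k)=T\ln\big(1-e^{-\beta(\varepsilon_k-\mu)}\big)=-T\sum_{j\ge1}\frac{e^{j\beta\mu}}{j}\,e^{-j\beta\varepsilon_k}. \tag{C1}
$$

The Fourier coefficients of $e^{-j\beta\varepsilon_k}$ are nonnegative because $t_r\ge0$. The average over the full Brillouin zone retains only the coefficient at the origin. The average over the cluster momenta adds those at all periodic images of the origin. This gives $\Omega_\Lambda(t,0)\le\Omega(t,0)$.

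For the upper bound, divide the Brillouin zone into rectangular cells centered at the cluster momenta. The mean of $\varepsilon_k$ over a cell is the dispersion of the hopping (14), evaluated at the center of the cell. Since $\omega$ is concave, Jensen's inequality in each cell gives $\Omega(t,0)\le\Omega_\Lambda(\bar t,0)$. Both results agree with Eq. (15).
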